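\documentclass[a4paper,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cyc}{cyc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Euler characteristic via Taylor's formula]{The Euler characteristic of the moduli space of curves\\ via Taylor's formula}
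\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giacchetto, Lewa\'nski and Norbury expressed the orbifold Euler characteristic of $\M_{g,n}$ as a finite sum of linear Hodge integrals. We show that this sum is the Taylor expansion of a single polynomial. Their formula then follows from Gauss--Bonnet and one application of Grothendieck--Riemann--Roch in which no boundary term arises. The proof needs neither the formulas of Chiodo and Mumford nor the combinatorics of $\kappa$-classes. We also prove the Harer--Zagier formula directly, by counting branched covers of the affine line. The Hodge integral identity from which they deduced it thus becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec:intro}

Throughout, $g,n\ge 0$ are integers with $2g-2+n>0$. We write $\M_{g,n}\subset\Mb_{g,n}$ for the moduli stacks of smooth and of stable complex curves of genus $g$ with $n$ ordered marked points. The orbifold Euler characteristic $\chi_{g,n}$ of $\M_{g,n}$ has been known since 1986.

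\begin{thm}[Harer--Zagier \cite{HZ86}]\label{thm:HZ}
Define the Bernoulli numbers by $z/(e^z-1)=\sum_m B_m z^m/m!$. Then
\begin{equation}
	\chi_{0,n}=(-1)^{n-3}(n-3)!,
	\qquad\qquad
	\chi_{g,n}=(-1)^n\,\frac{(2g-3+n)!}{(2g-2)!}\,\frac{B_{2g}}{2g}\quad\text{for } g\ge1 .
\end{equation}
\end{thm}

The original proof rests on the decomposition of moduli space into cells indexed by ribbon graphs. So do the proofs of Penner \cite{Pen88} and Kontsevich \cite{Kon92}, and the recent one in \cite{CGGO26}. Giacchetto, Lewa\'nski and Norbury opened a route through intersection theory, since extended to strata of $k$-differentials in \cite{CGMSS26}. Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[Giacchetto--Lewa\'nski--Norbury \cite{GLN23}]\label{thm:main}
For all $g,n\ge0$ with $2g-2+n>0$,
\begin{equation}\label{eq:main}
	\chi_{g,n}
	=
	(-1)^{3g-3+n}\sum_{\ell\ge0}\frac1{\ell!}
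	\int_{\Mb_{g,n+\ell}}(1+\lambda_1+\dots+\lambda_g)\prod_{j=1}^{\ell}\frac{\psi_{n+j}^2}{1+\psi_{n+j}} .
\end{equation}
\end{thm}

As in \cite{GLN23}, the Gauss--Bonnet formula reduces the problem to the Chern class of the logarithmic cotangent bundle. The proof in \cite{GLN23} then has three stages. The class is expanded by Chiodo's formula for $\Omega$-classes \cite{Chi08}. The resulting Bernoulli polynomials and boundary terms are matched with those of Mumford's formula \cite{Mum83}, which leaves an exponential of $\kappa$-classes. Finally, the exponential is converted into $\psi$-classes through the formula relating single-index and multi-index $\kappa$-classes \cite{KMZ96}.

\medskip

We use none of these three formulas. We write down a polynomial that interpolates between the Chern classes of the logarithmic cotangent bundle and of the Hodge bundle, and we check that \emph{differentiating it adds a marked point}. Equation~\eqref{eq:main} is Taylor's formula for this polynomial, the $\ell$-th summand being the term of order $\ell$.

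\medskip

In \cite{GLN23}, Theorem~\ref{thm:HZ} is deduced from Theorem~\ref{thm:main} by quoting an evaluation of the right-hand side of \eqref{eq:main}, due to Dubrovin, Yang and Zagier. This input can be removed as well. We prove Theorem~\ref{thm:HZ} by a separate argument, from Riemann--Roch on a curve and Riemann's existence theorem, without ribbon graphs, matrix integrals or characters. The two theorems together give the evaluation.

\begin{cor}[{cf.\ \cite[Section~1.3]{DYZ17}}]\label{cor:DYZ}
For $g\ge2$,
\begin{equation}
	\sum_{\ell\ge0}\frac1{\ell!}
	\int_{\Mb_{g,\ell}}(1+\lambda_1+\dots+\lambda_g)\prod_{j=1}^{\ell}\frac{\psi_{j}^2}{1+\psi_{j}}
	=(-1)^{g-1}\frac{B_{2g}}{2g(2g-2)} .
\end{equation}
\end{cor}

\subsection{One identity for Euler characteristics and Masur--Veech volumes}

Fix $g$. Let $\cQ_n$ be the bundle of $1$-forms on $\Mb_{g,n}$ with logarithmic poles along the boundary, and let $\EE$ be the Hodge bundle. Write $c(F;u)=\sum_i c_i(F)u^i$ for the Chern polynomial of a bundle $F$, and put $\Lambda(u)=c(\EE;u)=\sum_i\lambda_iu^i$. Let $\pi_\ell\colon\Mb_{g,n+\ell}\to\Mb_{g,n}$ forget the last $\ell$ points. Our argument gives an identity of classes in all degrees.

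\begin{prop}\label{prop:Taylor}
In $A^*(\Mb_{g,n})_{\QQ}[s,u]$ we have
\begin{equation}\label{eq:Taylor}
	\Lambda(u)\,\frac{c(\cQ_n;s)}{c(\cQ_n;u)}
	=
	\sum_{\ell\ge0}\frac{(s-u)^\ell}{\ell!}\,
	\pi_{\ell,*}\Biggl(\Lambda(s)\prod_{j=1}^{\ell}\frac{\psi_{n+j}^2}{1+s\psi_{n+j}}\Biggr).
\end{equation}
\end{prop}

Theorem~\ref{thm:main} comes from $(s,u)=(1,0)$. Taking $(s,u)=(0,-1)$ instead, and using the relation $\Lambda(1)\Lambda(-1)=1$ of \cite{Mum83}, one finds
\[
	\int_{\Mb_{g,n}}\frac1{c(\cQ_n^\vee)}
	=\sum_{\ell\ge0}\frac1{\ell!}\int_{\Mb_{g,n+\ell}}\Lambda(1)\,\psi_{n+1}^2\cdots\psi_{n+\ell}^2 .
\]
This is the formula of Chen, M\"oller and Sauvaget \cite{CMS19} for the Segre number that computes Masur--Veech volumes of principal strata of quadratic differentials. The two formulas placed side by side in \cite{GLN23} therefore come from two values of one polynomial.

\subsection{Relation to earlier work}

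The Chern character in \eqref{eq:ch} below is known. It follows from \cite{Chi08} and is used in \cite{CMS19,GLN23}. The closest derivation to ours is that of Eberhardt \cite[Appendix~B]{Ebe22}, who applies Grothendieck--Riemann--Roch directly and uses the same cancellation in the Todd class. The use of residues in Lemma~\ref{lem:psi} goes back to \cite{Mum83}. Our differential equation \eqref{eq:ode} can be viewed as an infinitesimal form of the shift of variables of \cite{KMZ96,MZ00}, of which \cite{BC18} gives another proof. What we add is the interpolating polynomial, which produces \eqref{eq:main} without any expansion in $\kappa$-classes.

\medskip

The ingredients of our proof of Theorem~\ref{thm:HZ} also have precedents. Bianchi \cite{Bia23} uses Riemann--Roch to model moduli spaces of curves by spaces of branched covers of large degree. Computing Euler characteristics of spaces of covers by stratifying according to the branch points appears in \cite{CMR94} and \cite{BN25}. Summing over all numbers of punctures to simplify a count is a device of Kontsevich's proof \cite{Kon92}.

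\subsection*{Outline of the paper}

Section~\ref{sec:background} collects the standard facts we use. Section~\ref{sec:proofs} contains the proof of Theorem~\ref{thm:main}, followed by the independent proof of Theorem~\ref{thm:HZ}. Appendix~\ref{app:GB} recalls why the logarithmic Gauss--Bonnet formula holds.

\section{Background on the universal curve}
\label{sec:background}

Chow rings have rational coefficients. Our general reference is \cite{ACG11}. The forgetful map $\pi\colon\Mb_{g,n+1}\to\Mb_{g,n}$ is the universal curve. Let $\omega$ be its relative dualising sheaf, let $D_1,\dots,D_n$ be the marked sections, and put $\omega_{\log}=\omega(\sum_iD_i)$. Then $c_1(\omega_{\log})=\psi_{n+1}$. The Hodge bundle $\EE=\pi_*\omega$ pulls back under $\pi$ to the Hodge bundle of $\Mb_{g,n+1}$.

\subsection{The logarithmic cotangent bundle}

The bundle $\cQ_n$ satisfies the Gauss--Bonnet formula
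\begin{equation}\label{eq:GB}
	\chi_{g,n}=(-1)^{3g-3+n}\int_{\Mb_{g,n}}c(\cQ_n);
\end{equation}
see \cite[Proposition~2.1]{CMZ22} or Appendix~\ref{app:GB}. The deformation theory of pointed nodal curves \cite{ACG11,Kat00} gives the Kodaira--Spencer isomorphism
\begin{equation}\label{eq:KS}
	\cQ_n\cong\pi_*(\omega\otimes\omega_{\log}).
\end{equation}
Pulling back logarithmic forms gives an exact sequence
\begin{equation}\label{eq:seq}
	0\longrightarrow\pi^*\cQ_n\longrightarrow\cQ_{n+1}\longrightarrow\omega_{\log}\longrightarrow0 .
\end{equation}
Indeed, the boundary of $\Mb_{g,n+1}$ consists of the $D_i$ and the preimage of the boundary of $\Mb_{g,n}$. A local basis of $\pi^*\cQ_n$ is therefore completed to one of $\cQ_{n+1}$ by $dx$ at an ordinary point with fibre coordinate $x$, by $dx/x$ at a marked point $x=0$, and by $dx/x\equiv-dy/y$ at a node $xy=t$. These are the local generators of $\omega_{\log}$.

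\subsection{Riemann--Roch and the special points}

The Grothendieck--Riemann--Roch theorem for the representable projective morphism $\pi$ states that, for every vector bundle $F$ on $\Mb_{g,n+1}$,
\begin{equation}\label{eq:GRR}
	\ch(\pi_*F)-\ch(R^1\pi_*F)=\pi_*\bigl(\ch(F)\td(T_\pi)\bigr),
	\qquad T_\pi=T_{\Mb_{g,n+1}}-\pi^*T_{\Mb_{g,n}} .
\end{equation}
Let $Z\subset\Mb_{g,n+1}$ be the reduced closed substack of marked points and nodes of the fibres. Outside $Z$ we have
\begin{equation}\label{eq:outside}
	\omega=\omega_{\log}=T_\pi^\vee
	\qquad\text{and}\qquad
	\pi^*\psi_i=\psi_i\quad(i\le n).
\end{equation}
The next lemma is the reason we never compute anything along $Z$.

\begin{lem}\label{lem:psi}
If $\alpha,\beta\in A^*(\Mb_{g,n+1})$ agree outside $Z$, then $\psi_{n+1}\alpha=\psi_{n+1}\beta$.
\end{lem}

\begin{proof}
By excision, $\alpha-\beta$ is pushed forward from $Z$. The residue trivialises $\omega_{\log}$ at a marked point, and trivialises it up to sign at a node. Hence $\omega_{\log}^{\otimes2}|_Z$ is trivial, and the projection formula gives $2\psi_{n+1}(\alpha-\beta)=0$.
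\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{The Hodge integral formula}

\begin{proof}[Proof of Proposition~\ref{prop:Taylor} and Theorem~\ref{thm:main}]
Write $\psi=\psi_{n+1}$ and
\[
	\Phi_n(u)=\Lambda(u)\,\frac{c(\cQ_n;s)}{c(\cQ_n;u)} .
\]
This is a polynomial, because classes of positive degree are nilpotent.

\medskip

\textbf{Step 1: the logarithmic derivative.}
By Serre duality, $R^1\pi_*(\omega\otimes\omega_{\log})=0$ and $R^1\pi_*\omega=\cO$. Apply \eqref{eq:GRR} to $\omega\otimes\omega_{\log}$ and to $\omega$, and subtract. By \eqref{eq:KS},
\begin{equation}\label{eq:ch}
	\ch(\cQ_n)-\ch(\EE)+1
	=\pi_*\bigl((e^\psi-1)\ch(\omega)\td(T_\pi)\bigr)
	=\pi_*\bigl(\psi e^\psi\bigr).
\end{equation}
The second equality is Lemma~\ref{lem:psi}: the factor $e^\psi-1$ is a multiple of $\psi$, and outside $Z$ we have $\ch(\omega)\td(T_\pi)=e^\psi\,\psi/(e^\psi-1)$ by \eqref{eq:outside}. Thus $m!\,(\ch_m\cQ_n-\ch_m\EE)=\pi_*\psi^{m+1}$ for $m\ge1$. For a bundle $F$ with Chern roots $x_i$ one has
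\[
	\partial_u\log c(F;u)=\sum_i\frac{x_i}{1+ux_i}=\sum_{m\ge1}(-u)^{m-1}\,m!\ch_m(F).
\]
Therefore
\begin{equation}\label{eq:logder}
	-\partial_u\log\Phi_n=\pi_*\Bigl(\frac{\psi^2}{1+u\psi}\Bigr).
\end{equation}

\medskip

\textbf{Step 2: differentiating adds a point.}
The sequence \eqref{eq:seq} gives $\Phi_{n+1}=\frac{1+s\psi}{1+u\psi}\,\pi^*\Phi_n$. By \eqref{eq:logder} and the projection formula,
\begin{equation}\label{eq:ode}
	-\partial_u\Phi_n
	=\pi_*\Bigl(\frac{\psi^2}{1+u\psi}\,\pi^*\Phi_n\Bigr)
	=\pi_*\Bigl(\frac{\psi^2}{1+s\psi}\,\Phi_{n+1}\Bigr).
\end{equation}
The factor in front of $\Phi_{n+1}$ does not depend on $u$, so the equation can be iterated:
\begin{equation}\label{eq:iterate}
	(-\partial_u)^\ell\,\Phi_n
	=\pi_{\ell,*}\Biggl(\Phi_{n+\ell}\prod_{j=1}^{\ell}\frac{\psi_{n+j}^2}{1+s\psi_{n+j}}\Biggr).
\end{equation}
To pass from $\ell$ to $\ell+1$, apply \eqref{eq:ode} to $\Phi_{n+\ell}$ and use the projection formula. The new factor is a multiple of $\psi_{n+\ell+1}$, so Lemma~\ref{lem:psi} and \eqref{eq:outside} allow us to replace each $\pi^*\psi_{n+j}$ by $\psi_{n+j}$.

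\medskip

\textbf{Step 3: Taylor's formula.}
By definition $\Phi_{n+\ell}(s)=\Lambda(s)$. Hence, by \eqref{eq:iterate}, the Taylor expansion of $\Phi_n$ at $u=s$ is exactly \eqref{eq:Taylor}. At $(s,u)=(1,0)$ the left-hand side of \eqref{eq:Taylor} is $c(\cQ_n)$. Integrating and using \eqref{eq:GB} gives \eqref{eq:main}.
\end{proof}

\begin{rem}
Take $s=1$. For $(g,n)=(1,1)$ the integral of \eqref{eq:Taylor} is $\frac1{24}+\frac1{24}(1-u)$, and for $(g,n)=(0,5)$ it is $-(1-u)+3(1-u)^2$. At $u=0$ these give $\chi_{1,1}=-\frac1{12}$ and $\chi_{0,5}=2$.
\end{rem}

\subsection{The Harer--Zagier formula}

We use two standard properties of the orbifold Euler characteristic of complex Deligne--Mumford stacks of finite type (see for instance \cite{Joy06}). It is additive over stratifications. Moreover, if all fibres of a morphism $X\to Y$ have orbifold Euler characteristic $e$, then $\chi(X)=e\,\chi(Y)$.

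\begin{proof}[Proof of Theorem~\ref{thm:HZ}]
Forgetting a point gives $\chi_{g,n+1}=(2-2g-n)\chi_{g,n}$. Since $\chi_{0,3}=1$, this settles genus zero, and it remains to show that $\chi_{g,1}=-B_{2g}/(2g)$ for $g\ge1$.

By a \emph{cover} we mean a finite morphism $f\colon\Sigma\to\CC$ from a smooth algebraic curve. For $d>m\ge1$, let $\cH_{d,m}$ be the stack of connected covers of degree $d$ with $\chi(\Sigma)=-m$, modulo affine transformations of the target. We compute its Euler characteristic first from the source and then from the target.

\medskip

\textbf{Claim 1.} \emph{The number $\chi(\cH_{d,m})$ equals $\chi_{g,1}$ if $m=2g-1$, and vanishes if $m$ is even.}

Write $\Sigma=C\setminus\{p_1,\dots,p_n\}$ with $C$ compact of genus $g$, so that $n\ge1$ and $2g-2+n=m$. A cover with source $\Sigma$ is a rational function with polar divisor $D=\sum_i\mu_ip_i$, where $\mu_i\ge1$ and $\sum_i\mu_i=d$. Modulo affine transformations, it is a point of $\mathbb{P}(H^0(C,\cO(D))/\CC)$ at which none of the $n$ leading polar coefficients vanishes. Since $\deg(D-\sum_ip_i)=d-n>2g-2$, Riemann--Roch gives
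\[
	h^0(D)=d-g+1,\qquad h^0\bigl(D-{\textstyle\sum_i}p_i\bigr)=d-g+1-n .
\]
So the leading coefficients are independent linear forms, and the locus where none of them vanishes is $(\CC^*)^{n-1}\times\CC^{d-g-n}$. Thus $\cH_{d,m}$ is a Deligne--Mumford stack over the disjoint union of the quotients $[\M_{g,n}/\mathfrak{S}_n]$ with $n\ge1$ and $2g-2+n=m$, and each fibre consists of one such locus for every $\mu$. For $n\ge2$ the fibres have Euler characteristic zero. For $n=1$ they are affine spaces. This proves Claim~1.

\medskip

Put $X_d(N)=\prod_{i=0}^{d-1}(1+i/N)$, and define Laurent series $U_d(N)\in\QQ(\!(N^{-1})\!)$ by
\begin{equation}\label{eq:U}
	W(N)=\sum_{d\ge0}\binom{N+d-1}{d}x^d\log X_d(N),
	\qquad
	(1-x)^N\,W(N)=\sum_{d\ge0}U_d(N)\,x^d .
\end{equation}

\textbf{Claim 2.} \emph{The number $\chi(\cH_{d,m})$ is the coefficient of $N^{-m}$ in $U_d(N)$.}

Let $H_k=\sum_f x^{\deg f}N^{\chi(\Sigma)}/|\Aut f|$, summed over the isomorphism classes of connected covers whose branch locus is a given set of $k$ points. By Riemann's existence theorem, $H_k$ does not depend on the set. A connected cover with $k\le1$ has $\Sigma\cong\CC$, so $H_0$ and $H_1$ contain no negative power of $N$.

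Stratify $\cH_{d,m}$ by the number $k\ge2$ of branch points. The branch locus maps the $k$-th stratum to $[\M_{0,k+1}/\mathfrak{S}_k]$, whose Euler characteristic is $(-1)^k(k-2)!/k!$. The fibres are finite groupoids of covers with a given branch locus. Hence
\begin{equation}\label{eq:strata}
	\chi(\cH_{d,m})=[x^dN^{-m}]\sum_{k\ge2}\frac{(-1)^k}{k(k-1)}\,H_k .
\end{equation}

Now fix $b$ points of $\CC$. Possibly disconnected covers of degree $d$, unbranched outside these points, correspond to tuples $(\sigma_1,\dots,\sigma_b)\in\mathfrak{S}_d^b$ up to conjugation. They satisfy $\chi(\Sigma)=d+\sum_i(\cyc\sigma_i-d)$, where $\cyc$ counts cycles. Since $\sum_{\sigma\in\mathfrak{S}_d}N^{\cyc\sigma-d}=X_d(N)$, the exponential formula gives
\begin{equation}\label{eq:exp}
	\log\sum_{d\ge0}\frac{(Nx)^d}{d!}\,X_d(N)^b=\sum_{k\ge0}\binom bk H_k .
\end{equation}
On both sides the coefficient of each monomial $x^dN^e$ is a polynomial in $b$. On the left this follows by writing $X_d^b=\exp(b\log X_d)$, and on the right only $k\le d-e$ contributes. We may therefore differentiate \eqref{eq:exp} in $b$ at $b=1$. As $N^dX_d(N)/d!=\binom{N+d-1}{d}$, the sum under the logarithm equals $(1-x)^{-N}$ at $b=1$, and we obtain
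\[
	(1-x)^N\,W(N)=H_1+\sum_{k\ge2}\frac{(-1)^k}{k(k-1)}\,H_k .
\]
Comparison with \eqref{eq:strata} proves Claim~2.

\medskip

\textbf{Claim 3.} \emph{The series $G(N)=\sum_{g\ge1}\chi_{g,1}N^{-2g}$ satisfies}
\begin{equation}\label{eq:difference}
	G(N)-G(N+1)=\log\Bigl(1+\frac1N\Bigr)-\frac12\Bigl(\frac1N+\frac1{N+1}\Bigr).
\end{equation}

Put $R=N(N+1)\log(1+1/N)=N+\frac12+O(N^{-1})$. From $X_{d+1}(N)=(1+1/N)^dX_d(N+1)$ and $(d+1)\binom{N+d}{d+1}=N\binom{N+d}{d}$ we get
\[
	\partial_xW(N)=N\,W(N+1)+R\,x\,(1-x)^{-N-2}.
\]
Multiply by $(1-x)^{N+1}$ and take the coefficient of $x^d$, for $d\ge1$:
\begin{equation}\label{eq:recursion}
	(d+1)U_{d+1}(N)-d\,U_d(N)=N\bigl(U_d(N+1)-U_d(N)\bigr)+R .
\end{equation}
The operator $F\mapsto N(F(N+1)-F(N))$ maps polynomials to polynomials, and maps $N^{-m}$ to a series that is $O(N^{-m})$. So \eqref{eq:recursion} remains true if we keep only the negative powers of $N$ in $U_d$, $U_{d+1}$ and $R$. By Claims~1 and~2, the negative parts of $U_d$ and $U_{d+1}$ both equal $NG(N)+O(N^{-d})$. Since $d$ is arbitrary,
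\[
	NG(N)=N\bigl((N+1)G(N+1)-NG(N)\bigr)+R-N-\tfrac12 .
\]
Rearranging and dividing by $N(N+1)$ proves Claim~3.

\medskip

Finally, apply the linear map $N^{-j-1}\mapsto z^j/j!$ term by term to \eqref{eq:difference}. It turns the shift $N\mapsto N+1$ into multiplication by $e^{-z}$, and it sends $\log(1+1/N)$ to $(1-e^{-z})/z$. After division by $1-e^{-z}$ we find
\[
	\sum_{g\ge1}\chi_{g,1}\frac{z^{2g-1}}{(2g-1)!}
	=\frac1z-\frac12-\frac1{e^z-1}
	=-\sum_{g\ge1}B_{2g}\frac{z^{2g-1}}{(2g)!},
\]
that is, $\chi_{g,1}=-B_{2g}/(2g)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DYZ}]
Compare Theorems~\ref{thm:HZ} and~\ref{thm:main} at $n=0$.
\end{proof}

\appendix
\section{The logarithmic Gauss--Bonnet formula}
\label{app:GB}

Formula~\eqref{eq:GB} is a case of the following known statement \cite[Proposition~2.1]{CMZ22}. We recall a classical argument by critical points; compare \cite{Sil96}. It uses the Poincar\'e--Hopf theorem for a compact oriented orbifold with boundary \cite{Sat57,Sea08}: the Euler number of the tangent bundle, relative to an outward-pointing vector field, is the orbifold Euler characteristic.

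\begin{lem}
Let $X$ be a compact complex orbifold of dimension $k$, and let $D\subset X$ be a normal crossing divisor. Then $\chi(X\setminus D)=(-1)^k\int_Xc_k(\Omega^1_X(\log D))$.
\end{lem}

\begin{proof}
Choose a Hermitian metric on $\cO(D)$, let $\tau$ be the canonical section, and put $\varphi=-\log\|\tau\|^2$. In a chart where $D=\{z_1\cdots z_r=0\}$, the form $\partial\varphi$ is $-\sum_{i\le r}dz_i/z_i$ plus a smooth $(1,0)$-form. So $\partial\varphi$ is a smooth section of $\Omega^1_X(\log D)$ with no zero on $D$. For large $a$, all its zeros lie in the interior of the compact orbifold $Y=\{\varphi\le a\}$, and the gradient flow retracts $X\setminus D$ onto $Y$. Hence $\int_Xc_k(\Omega^1_X(\log D))$ is the Euler number of $\Omega^1_Y$ relative to $\partial\varphi$.

A Hermitian metric identifies $\Omega^1_Y$ antilinearly with $T_Y$, which changes the orientation by $(-1)^k$. It carries $\partial\varphi$ to a positive multiple of the gradient of $\varphi$, and the gradient points outwards along the boundary of $Y$. The Poincar\'e--Hopf theorem now gives the result.
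\end{proof}

\end{document}
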